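\documentclass[11pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Mbar}{\overline M}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathsf E}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Localized asymptotic gluing]{Localized asymptotic gluing of vacuum initial data, with regularity up to the ideal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
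\keywords{constraint equations; asymptotically hyperbolic; gluing; null infinity.}
\subjclass[2020]{Primary 83C05; Secondary 83C30, 53C21}

\begin{abstract}
We show that arbitrary polyhomogeneous asymptotically hyperbolic vacuum data can be glued at two points of the ideal boundary, with no change outside two small half-balls. The gluing preserves polyhomogeneity and the shear-free condition, smoothness up to the boundary in dimensions $n\ge4$, and smoothness of the data together with the rescaled Weyl tensor in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Gluing constructions assemble solutions of the Einstein constraint equations from simpler ones. For a Riemannian metric $g$ and a symmetric $2$-tensor $K$ on an $n$-manifold $M$, we write the vacuum constraints as
\begin{align}
&R(g)-|K|_g^2+(\Tr_gK)^2-n(n-1)(\kappa^2-1)=0,\label{ham}\\
&\dv_gK-d\Tr_gK=0.\label{mom}
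\end{align}
Here $\kappa$ is a real constant, and $\kappa=\pm1$ corresponds to vanishing cosmological constant. Connected sums of solutions at interior points were constructed in \cite{IMP}. Under a nondegeneracy condition they can be \emph{localized}, meaning that the data are unchanged away from the neck \cite{CIP}.

If the data are asymptotically hyperbolic (``AH''), one can instead glue at points of the ideal boundary, so that two isolated systems come to share one asymptotic region. Following the work of Mazzeo and Pacard on Einstein metrics \cite{MP}, Isenberg, Lee and Stavrov Allen \cite{ILS} did this for three-dimensional polyhomogeneous data of constant mean curvature (``CMC''). Their gluing is not localized. They asked whether it could be, and whether the CMC hypothesis could be dropped.

Two later results go further, in different directions. Chru\'sciel and Delay \cite[Theorem 3.12]{CD} gave a localized gluing without the CMC hypothesis, for data with locally conformally flat ideal boundary. Their correction is controlled in a weighted space of finite differentiability, and no expansion at infinity is obtained. As they point out, the resulting regularity is well below what the conformal field equations \cite{Fr} require. Allen, Isenberg, Lee and Stavrov Allen \cite{AILS} gave a gluing that preserves the shear-free condition, which is necessary for a regular null infinity \cite{AC}. It is three-dimensional, CMC and not localized, and it does not assert smoothness at the boundary. Both papers allow data of finite differentiability, which we do not consider.

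In the present paper we glue arbitrary polyhomogeneous AH data, for every $n\ge3$ and every $\kappa$. There is no hypothesis on the mean curvature or on the conformal infinity, and no nondegeneracy condition. The gluing is localized, the result is polyhomogeneous, and the CMC and shear-free conditions are preserved when they hold. We also control the logarithmic terms. If $n\ge4$, data that are smooth up to the ideal boundary give smooth glued data. If $n=3$, the same is true for data whose rescaled Weyl tensor is smooth, which is the class used in \cite{Fr}. An example shows that in dimension three this hypothesis cannot be weakened to ``smooth and shear-free.''

As in \cite{CD}, we first deform the data to be exactly hyperbolic near the gluing points. We use right inverses of Bogovski\u\i\ type. These were brought to the constraint equations by Mao, Oh and Tao \cite{MOT} and developed in \cite{N,IMOT}; in \cite{CCN,Ma} they are used for gluing on compact regions of hyperbolic space. Our gluing region reaches infinity, and we remove the cokernel by means of the free coefficients of order $\rho^n$ in the expansion of the data. The logarithms are governed by an equation on the boundary, of the kind found in \cite{ACF,AC}. This equation has a cokernel of its own, which we remove using quadratic terms, an idea taken from the obstruction-free gluing of \cite{CR,MOT}.

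Section \ref{sec:prelim} contains definitions and formulas, and Section \ref{sec:main} the main theorem. We splice the data in Section \ref{sec:splice}, develop the necessary analysis in Section \ref{sec:analysis}, and correct the spliced data in Section \ref{sec:correct}. Section \ref{sec:logs} deals with smoothness, and Section \ref{sec:concl} with what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotically Hyperbolic Data}
Let $M$ be the interior of a smooth compact manifold with boundary $\Mbar$, not necessarily connected, of dimension $n\ge3$. Let $\rho$ be a smooth defining function. A smooth function on $M$ is \emph{polyhomogeneous} if it has an asymptotic expansion in terms $\rho^s(\log\rho)^jf_{sj}$, with $f_{sj}\in C^\infty(\Mbar)$ and finitely many terms below any given exponent, which may be differentiated by vector fields tangent to $\pa\Mbar$.

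\begin{definition}
An \emph{AH data set} is a solution $(M,g,K)$ of \eqref{ham}--\eqref{mom} such that $\bar g=\rho^2g$ and $\rho^2K$ are polyhomogeneous and continuous on $\Mbar$, $\bar g$ is a metric on $\Mbar$, and $|d\rho|_{\bar g}=1$ and $\rho^2K=\kappa\bar g$ along $\pa\Mbar$. It is \emph{of class $C^\ell$}, or \emph{smooth}, if $\bar g$ and $\rho^2K$ have that regularity on $\Mbar$. It is \emph{umbilic} if $K=\kappa g$.
\end{definition}

The data sets of \cite{ILS} are those with $n=3$, $\kappa=1$, of class $C^2$.

\begin{definition}
For data of class $C^1$, write $K=\kappa g+\rho^{-1}k$. The \emph{shear} is the trace-free part of the restriction of $\bar\nabla^2\rho+\kappa k$ to $T\pa\Mbar$, and the data are \emph{shear-free} if it vanishes. For $n=3$, put
\[
\cE=\Ric(g)+(\Tr_gK)K-K^2-2(\kappa^2-1)g,\qquad \cC_{abc}=\nabla_aK_{bc}-\nabla_bK_{ac}.
\]
The data are \emph{Weyl-regular} if they are smooth and $|\cE|_g+|\cC|_g=O(\rho^3)$.
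\end{definition}

Neither condition depends on $\rho$. By the Gauss and Codazzi equations, $\cE$ and $\cC$ give the Weyl tensor of the vacuum development along $M$. Weyl-regularity thus says that the rescaled Weyl tensor is smooth up to the boundary.

\subsection{The Constraints in Half-Space Coordinates}
Let $z=(y,x)$ with $y=z^0\ge0$ and $x\in\R^{n-1}$, and let $\breve g=y^{-2}|dz|^2$. Indices $a,b,c$ start from $0$, and indices $i,j,l$ are tangential. We describe data by a pair $u=(h,m)$ of symmetric matrix-valued functions:
\[
g=y^{-2}e^h,\qquad K=\kappa g+y^{-2}e^{h/2}m\,e^{h/2},\qquad \tau:=\Tr m.
\]
Thus $m$ is the matrix of $K-\kappa g$ in the orthonormal frame $ye^{-h/2}$, and $\Tr_gK=n\kappa+\tau$. We write $h^T,m^T$ for the tangential blocks and $h^\circ,m^\circ$ for the trace-free parts of these blocks.

Let $\Phi(u)=(H,J)$ consist of the left side of \eqref{ham} and the frame components of the left side of \eqref{mom}. Dilations and horizontal translations are isometries of $\breve g$. Hence $\Phi(u)=F(\mathsf ju)$ for a fixed smooth function $F$ with $F(0)=0$, where $\mathsf ju$ lists $y^{|\beta|}\pa^\beta h$ for $|\beta|\le2$ and $y^{|\beta|}\pa^\beta m$ for $|\beta|\le1$.

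Suppose that $h_{0a}=0$, so that $\bar g=dy^2+\gamma$, and let $\Gamma=\frac12\gamma^{-1}\pa_y\gamma$. Regard $m^T$ as an endomorphism, and let $\omega$ and $J^T$ be the $1$-forms with components $m_{0i}$ and $J_i$ in the $\gamma$-orthonormal frame. The conformal transformation laws give
\begin{equation}\label{explicit}
\begin{aligned}
H&=y^2\bigl(R(\gamma)-2\pa_y\Tr\Gamma-(\Tr\Gamma)^2-\Tr\Gamma^2\bigr)\\
&\qquad+2(n-1)(y\Tr\Gamma+\kappa\tau)+\tau^2-|m|^2,\\
J_0&=-(y\pa_y-n)\Tr m^T-(n-1)\tau\\
&\qquad+y\bigl(m_{00}\Tr\Gamma-\Tr(\Gamma m^T)+\dv_\gamma\omega\bigr),\\
J^T&=(y\pa_y-n)\omega+y\bigl((\Tr\Gamma)\omega+\dv_\gamma m^T-d_x\tau\bigr).
\end{aligned}
\end{equation}

For $\phi\in\R$ and $\xi\in\R^n$, let $\E(\phi,\xi)$ be the pair with
\[
h_{0a}=0,\qquad h^T=\frac{\phi}{n-1}I,\qquad m_{0a}=\xi_a,\qquad m^T=-\frac{\xi_0}{n-1}I.
\]
It has $\Tr m=0$. Let $u$ be continuous and polyhomogeneous, with
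\begin{equation}\label{bc}
h_{0a}=0\quad\text{and}\quad m=0\qquad\text{at }y=0.
\end{equation}
Then $\Phi(u)=0$ at $y=0$. If $s>0$ and $\phi,\xi$ are polynomials in $\log y$ with coefficients smooth in $x$, then
\begin{equation}\label{indicial}
\Phi\bigl(u+y^s\E(\phi,\xi)\bigr)-\Phi(u)\equiv\bigl(-y\pa_y(y\pa_y-n)(y^s\phi),\ (y\pa_y-n)(y^s\xi)\bigr)
\end{equation}
modulo terms of exponent greater than $s$. Indeed, the leading term is given by the linearization at the constant pair $u(0,x)$, which can be read from \eqref{explicit}.

If $u=u_0+yu_1+o(y)$ is of class $C^1$ and satisfies \eqref{bc}, its shear is
\begin{equation}\label{shear}
\cS=\tfrac12\Theta(h_1^\circ)+\kappa m_1^\circ,\qquad \Theta(X)=e^{-h_0/2}\,(d\exp)_{h_0}(X)\,e^{-h_0/2}.
\end{equation}
Here $\Theta$ is invertible, preserves traces and fixes $I$.

Finally, for $v=(h,m)$ with $\Tr m=0$, put $A=y^{1-n}\bigl(h-(\Tr h)I\bigr)$ and $B=y^{-n}m$. Linearizing $R(g)=y^2R(\bar g)+2(n-1)y\Delta_{\bar g}y-n(n-1)|dy|^2_{\bar g}$ as in \cite{CCN}, and using the conformal covariance of the divergence on trace-free tensors, we obtain
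\begin{equation}\label{lin}
\cL v:=y^{-n-1}\Phi'(0)v=\bigl(\pa_a\pa_bA_{ab}+\pa_y(y^{-1}\Tr A),\ \pa_bB_{ab}\bigr).
\end{equation}

\section{Main Gluing Theorem}\label{sec:main}

We write $B_r$ for the union of the two coordinate half-balls $|z|<r$ about the gluing points, in the coordinates of Section \ref{sec:coord}.

\begin{theorem}\label{thm:main}
Let $(M,g,K)$ be an AH data set of dimension $n\ge3$, and let $p_1,p_2\in\pa\Mbar$ be distinct. For every sufficiently small $\e>0$ there is an AH data set $(M_\e,g_\e,K_\e)$, with the same $\kappa$, that has all of the following properties.
\begin{enumerate}
\item[(i)] $\Mbar_\e$ is the boundary connected sum obtained by removing $B_{\e/2}$ from $\Mbar$ and identifying the two hemispheres.
\item[(ii)] $(g_\e,K_\e)$ equals $(g,K)$ outside $B_{4\e}$, and equals $(\breve g,\kappa\breve g)$ in $B_\e\smallsetminus B_{\e/2}$.
\item[(iii)] For each $j$, $|\nabla^j(g_\e-g)|_g+|\nabla^j(K_\e-K)|_g\to0$ as $\e\to0$, uniformly on $M\smallsetminus B_{\e/2}$.
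\item[(iv)] If $(g,K)$ is CMC, umbilic, shear-free, or of class $C^\ell$ with $\ell\le n-1$, then so is $(g_\e,K_\e)$.
\item[(v)] If $n\ge4$ and $(g,K)$ is smooth, then $(g_\e,K_\e)$ is smooth. If $n=3$ and $(g,K)$ is Weyl-regular, then $(g_\e,K_\e)$ is Weyl-regular.
\end{enumerate}
\end{theorem}

The case $n=3$, $\kappa=1$, $\ell=2$ contains the main theorem of \cite{ILS}, with equality in place of convergence away from the neck. For $n\ge4$, the theorem says in particular that smooth shear-free data glue to smooth shear-free data. The distinction made in (v) is necessary, because this fails for $n=3$.

\begin{theorem}\label{thm:sharp}
For $n=3$ and every $\kappa$, there are a smooth shear-free CMC data set $(M,g,K)$ and points $p_1,p_2\in\pa\Mbar$ such that no smooth shear-free data set on the boundary connected sum agrees with $(g,K)$ outside small half-balls about $p_1$ and $p_2$.
\end{theorem}

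\section{Splicing Construction}\label{sec:splice}

Until the last step we work near one point $p\in\{p_1,p_2\}$. In this section we interpolate between the given data and hyperbolic space, without yet solving the constraints.

\subsection{Coordinates and rescaling}\label{sec:coord}
Choose a smooth metric $\bar g_1$ on $\Mbar$ equal to $\bar g$ along $\pa\Mbar$, taking $\bar g_1=\bar g$ if the data are smooth. By \cite[Lemma 5.2]{GL}, for any representative $\gamma_0$ of the conformal infinity there is a smooth defining function $y$ such that $\rho^{-2}\bar g_1=y^{-2}(dy^2+\gamma)$ in a collar, with $\gamma=\gamma_0$ at $y=0$. Choose coordinates $x$ centered at $p$ with $\gamma_0(p)=I$. If $n=3$, use isothermal coordinates and choose $\gamma_0=I$ near $p$.

The data are now described by a pair $u$ satisfying \eqref{bc} and $u(0)=0$. If they are smooth, then $h_{0a}\equiv0$. The rescaled pair $u_\e(z)=u(\e z)$ also solves $\Phi=0$, and we consider it on the box $\{0<y\le5,\ |x|\le5\}$.

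We need uniformity in $\e$. By a \emph{family} we mean functions $f_\e$, $0\le\e\le\e_0$, on this box, with expansions $\sum_sy^sP_s(x,\log y)$ subject to two conditions.
\begin{itemize}
\item The exponents lie in a fixed discrete additive subsemigroup of $[0,\infty)$ containing the nonnegative integers. Each $P_s$ is a polynomial in $\log y$ of degree bounded independently of $\e$, and $P_0$ has degree zero.
\item The coefficients of each $P_s$ and the remainders $y^{-N}(f_\e-\sum_{s\le N}y^sP_s)$, with all their derivatives by $y\pa_y$ and $\pa_x$, are bounded uniformly in $\e$. They converge uniformly as $\e\to0$ to the corresponding quantities for $\e=0$.
\end{itemize}
A family may also depend on a parameter in a closed ball, which is treated as an additional $x$ variable. A family is \emph{null} if its member at $\e=0$ vanishes. By Taylor's theorem, $\mathsf j$ and composition with smooth functions preserve families. Since $\e^s(\log\e)^j\to0$ for $s>0$ and $u(0)=0$, the family $u_\e$ is null.

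\subsection{Splicing the data}
Put
\[
\Omega=\{y>0,\ 1<|z|<4\}\subset\R^n,\qquad \A=\{2<|x|<3\}\subset\R^{n-1}.
\]
Fix a smooth function $\chi(|z|)$ equal to $0$ for $|z|\le2$ and to $1$ for $|z|\ge3$. Fix also a cutoff $\psi(y)$ equal to $1$ near $0$ and vanishing for $y\ge1$.

\begin{definition}
A \emph{splicing} is a null family $\hat u_\e$ that satisfies \eqref{bc} and equals $\chi u_\e$ outside $[0,1]\times\overline\A$.
\end{definition}

For a splicing, $\Phi(\hat u_\e)$ is supported in $\{2\le|z|\le\sqrt{10}\}$, and the coefficients of its expansion are supported in $\overline\A$.

The \emph{basic splicing} is $\chi u_\e$ if the data are not $C^1$. If they are $C^1$, we add to the $h$-component a term $\psi(y)y\,b_\e(x)$, with $b_\e$ tangential and trace-free, chosen so that the shear becomes $\chi$ times the shear of $u_\e$. By \eqref{shear}, $b_\e$ is uniquely determined, is supported in $\overline\A$, and is $O(\e)$ in $C^\infty$. The basic splicing inherits each of the following properties from $u$: $\tau\equiv0$, $m\equiv0$, vanishing shear, and class $C^\ell$.

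\section{Analysis on the Gluing Region}\label{sec:analysis}

Let $G\subset\R^d$ be a bounded connected Lipschitz domain; we will take $G=\Omega$ or $G=\A$. For integers $t\ge0$, let $X^t$ be the space of vector-valued functions in $H^t(\R^d)$ supported in $\overline G$, with norm $\|\cdot\|_t$. We write $\|\cdot\|$ for the $L^2$ norm, and $\nabla^t$ for the full array of derivatives of order $t$. An element of $\bigcap_tX^t$ is smooth and vanishes to infinite order on $\pa G$.

Call a linear operator $W$ \emph{tame} if it is bounded on every $X^t$ and
\begin{equation}\label{tame}
\|\nabla^tWf\|\le C_0\|\nabla^tf\|+C_t\|f\|_{t-1}\qquad(t\ge1)
\end{equation}
with $C_0$ \emph{independent of $t$}. A pseudodifferential operator of order zero that preserves supports in $\overline G$ is tame, since its commutator with $\nabla^t$ has order $t-1$.

\subsection{Right Inverses}
We use the following result of Costabel and McIntosh \cite[Section 3]{CM}. If $G$ is starlike with respect to a ball, and $\theta\in C_c^\infty$ is supported in that ball with $\int\theta=1$, there is a pseudodifferential operator $\mathsf B$ of order $-1$, preserving supports in $\overline G$, such that
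\[
\pa_a\mathsf B_af=f-\theta\textstyle\int f.
\]
The same then holds for general $G$ and $\theta\in C_c^\infty(G)$ with $\int\theta=1$. Cover $\overline G$ by open sets meeting $G$ in starlike domains, use a partition of unity $\chi_k$, and add the terms $Z_k\int\chi_kf$, where $Z_k\in C_c^\infty(G)$ and $\dv Z_k=\theta_k-\theta$.

Operators like the following are constructed in \cite{CCN,IMOT,N}. We include a short proof.

\begin{lemma}\label{lem:bog}
Let $\cP$ be one of the operators $A\mapsto\pa_a\pa_bA_{ab}$ \textup(for $d\ge2$\textup) or $B\mapsto\pa_bB_{ab}$ \textup(for $d\ge3$\textup) on trace-free symmetric matrices, and let $r$ be its order. Then $\ker\cP^*$ consists of polynomials of degree at most $2$. There is a pseudodifferential operator $S$ of order $-r$, preserving supports in $\overline G$, such that $\cP Sf=f$ whenever $f\in X^0$ is orthogonal to $\ker\cP^*$.
\end{lemma}

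\begin{proof}
We first note that $\nabla^3=\mathcal R\cP^*$ for a constant coefficient operator $\mathcal R$ of order $3-r$. If $T$ is the trace-free Hessian of $V$, then $\pa_a\pa_b\pa_cV=\pa_cT_{ab}+\frac1{d-1}\delta_{ab}(\dv T)_c$. In the second case, write $\pa_aV_b+\pa_bV_a=T_{ab}+2\phi\delta_{ab}$ with $T$ trace-free. Then $\nabla^2V$ is a combination of $\nabla T$ and $\nabla\phi$. The linearized Ricci tensor of $T+2\phi\delta$ vanishes, which expresses $(d-2)\nabla^2\phi+(\Delta\phi)\delta$, and hence $\nabla^2\phi$, in terms of $\nabla^2T$.

Put $Y_{abc}=\mathsf B_a\mathsf B_b\mathsf B_cf$. The difference $f-\pa_a\pa_b\pa_cY_{abc}$ is a combination of the $\pa^\beta\theta$ with $|\beta|\le2$, and it has the same moments of order at most $2$ as $f$. So it vanishes if those moments do. In that case $S_0f=-\mathcal R^*Y$ satisfies $\cP S_0f=f$.

As $w$ ranges over $C_c^\infty(G)$, the moments of $\cP w$ of order at most $2$ fill the annihilator of $\ker\cP^*$. So we can choose $w(f)\in C_c^\infty(G)$, linear in the moments of $f$, such that $f-\cP w(f)$ has vanishing moments when $f\perp\ker\cP^*$. Set $Sf=w(f)+S_0(f-\cP w(f))$.
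\end{proof}

Now take $G=\Omega$. Let $\K$ be the space of pairs $V=(V_H,V_J)$, where $V_H$ is in the span of $1,x^1,\dots,x^{n-1},|z|^2$ and $V_J$ is a Euclidean conformal Killing field. Define $q(f)\in\K^*$ by $q(f)(V)=\int V\cdot f\,dz$.

\begin{lemma}\label{lem:S}
There is a linear operator $S$ on $X^0$, whose values are pairs $(h,m)$ supported in $\overline\Omega$ with $\Tr m=0$, such that $\cL Sf=f$ whenever $q(f)=0$, and $Wf=y^{-n-1}\mathsf j(Sf)$ is tame. If $f\in\bigcap_tX^t$, then $Sf\in\bigcap_tX^t$.
\end{lemma}

\begin{proof}
On trace-free $h$, the two components of \eqref{lin} are the operators of Lemma \ref{lem:bog}, applied to $y^{1-n}h$ and $y^{-n}m$. Their cokernel is spanned by $\K$ and the pair $(y,0)$. As in \cite{CCN}, let $v_0$ be the pair with $A=\theta I$ and $m=0$, where $\theta\ge0$ is a bump function in $\Omega$. Then $q(\cL v_0)=0$, while $\int y(\cL v_0)_H=-n\int\theta/y\ne0$. Subtract from $f$ the multiple of $\cL v_0$ that makes it orthogonal to $(y,0)$, apply Lemma \ref{lem:bog}, and add back the same multiple of $v_0$. This defines $S$.

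Apart from a smooth term of rank one, the components of $Wf$ are combinations of $y^{-k}\pa^\beta A$ with $k+|\beta|=2$ and of $y^{-k}\pa^\beta B$ with $k+|\beta|=1$. For $w\in X^{t+1}$ we have $y^{-1}w(y,x)=\int_0^1(\pa_yw)(\lambda y,x)\,d\lambda$, so that
\[
\|\nabla^t(y^{-1}w)\|\le2\|\nabla^{t+1}w\|.
\]
The constant is independent of $t$, and \eqref{tame} follows.
\end{proof}

\subsection{The Nonlinear Equation}
The next lemma yields all orders of regularity from a single smallness condition. Let $\varrho$ denote either the function $1$, or the function $y$ if $G=\Omega$. Fix $\nu\ge1$, a smooth function $F$ and a tame operator $W$, and put $t_0=d+3$. Given a function $P$, smooth near $\overline G\cap\{\varrho>0\}$, define
\[
T(f)=\varrho^{-\nu}\bigl[F(P+\varrho^\nu Wf)-F(P)-\varrho^\nu F'(0)Wf\bigr].
\]

\begin{lemma}\label{lem:fix}
Suppose that $f^0\in\bigcap_tX^t$ and that, for some $\eta\in(0,1]$, we have $|\pa^\beta P|\le C_\beta\varrho^{\eta-|\beta|}$ for all $|\beta|\ge1$. Put
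\[
\delta=\|f^0\|_{t_0}+\sum_{|\beta|\le t_0}\sup\varrho^{|\beta|}|\pa^\beta P|.
\]
There are $\delta_0,C>0$, depending only on $G,\nu,F,W$, such that for $\delta\le\delta_0$ the equation $f+T(f)=f^0$ has a solution with
\[
\|f\|_{t_0}\le2\|f^0\|_{t_0},\qquad\|T(f)\|_{t_0}\le C\delta\|f^0\|_{t_0}.
\]
It depends continuously on $(f^0,P)$ in the norms that define $\delta$. It lies in every $X^t$, with bounds depending only on $\eta$, the $C_\beta$ and the norms of $f^0$.
\end{lemma}

\begin{proof}
By Hardy's inequality, $\|w\|_t$ is equivalent on $X^t$ to $\sum_{k\le t}\|\varrho^{k-t}\nabla^kw\|$. Conversely, a function on $\{\varrho>0\}$ vanishing outside $\overline G$ belongs to $X^t$ if this sum is finite. With $w=Wf$, write
\[
T(f)=c\,w+\varrho^\nu Q(P,\varrho^\nu w)(w,w),\qquad c=F'(P)-F'(0),
\]
where $Q$ is smooth. Let $t\ge t_0$ and $k\le t$. A derivative falling on $\varrho$ or $P$ costs at most a factor $\varrho^{-1}$. So each term of $\varrho^{k-t}\nabla^k$ of the quadratic part is bounded by
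\[
C\varrho^{\nu+k_1-t}|\nabla^{k_1}w|\prod_{i\ge2}|\nabla^{k_i}w|,\qquad k_1\ge k_2\ge\cdots,\quad\sum k_i\le k.
\]
For $i\ge2$ we have $k_i\le t/2<t-1-d/2$, so these factors are bounded pointwise by $C\|w\|_{t-1}$. The first factor has $L^2$ norm at most $C\|w\|_t$. Since $\nu\ge1$, the bound improves to $C\|w\|_{t-1}$ if $k_1<t$. Thus $T$ preserves $X^t$. The same count for differences gives
\[
\|T(f)-T(f')\|_{t_0}\le C(\delta+\|f\|_{t_0}+\|f'\|_{t_0})\|f-f'\|_{t_0},
\]
and also continuity in $P$. Hence, for small $\delta_0$, the iteration $f_{j+1}=f^0-T(f_j)$ starting from $0$ converges in $X^{t_0}$, with the stated estimates and continuity.

Now let $t>t_0$. The terms of $\nabla^tT(f)$ containing $\nabla^tw$ add up to
\[
\bigl(F'(P+\varrho^\nu w)-F'(0)\bigr)\nabla^tw.
\]
Choose $\delta_0$ so that this coefficient has norm at most $1/(4C_0)$, with $C_0$ as in \eqref{tame}. This choice does not depend on $t$. The terms in which $k\ge1$ derivatives fall on $c$ are bounded by $C\varrho^{\eta-k}|\nabla^{t-k}w|$. For any $\vartheta>0$ we have $\varrho^\eta\le\vartheta+C_\vartheta\varrho$, so their norm is at most $C\vartheta\|\nabla^tw\|+C'\|w\|_{t-1}$. The remaining terms were estimated above. Taking $\vartheta$ small, depending on $t$, we obtain
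\[
\|\nabla^tf_{j+1}\|\le\tfrac12\|\nabla^tf_j\|+C\bigl(t,\|f_j\|_{t-1},\|f^0\|_t\bigr).
\]
By induction on $t$, the iterates are bounded in every $X^t$, and so is their limit.
\end{proof}

\section{Correcting the Spliced Data}\label{sec:correct}

We now deform any splicing to an exact solution.

\begin{proposition}\label{prop:correct}
Let $\hat u_\e$ be a splicing. For small $\e$ there is a polyhomogeneous solution $\tilde u_\e$ of $\Phi=0$ with the following properties.
\begin{enumerate}
\item[(a)] $\tilde u_\e-\hat u_\e$ is supported in $\overline\Omega$, and $y^{|\beta|}\pa^\beta\tilde u_\e\to0$ uniformly for each $\beta$.
\item[(b)] $\tilde u_\e$ and $\hat u_\e$ have the same $\tau$, and the expansion of their difference consists of terms $y^s\E(\phi,\xi)$ with $s>0$. If $m\equiv0$ for $\hat u_\e$, the same holds for $\tilde u_\e$.
\item[(c)] If $\hat u_\e$ is of class $C^\ell$ with $\ell\le n-1$, so is $\tilde u_\e$. If $\hat u_\e$ is smooth and $\Phi(\hat u_\e)=O(y^{n+1})$, then $\tilde u_\e$ is smooth and $\tilde u_\e-\hat u_\e=O(y^n)$.
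\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: solution to infinite order.} Fix a nonzero $\zeta\in C_c^\infty(\A)$ with $\zeta\ge0$, and let $V$ range over the unit ball of $\K$. Start from
\[
\hat u_\e+\psi(y)\,y^n\,\E\bigl(\zeta V_H(0,x),\,-\zeta V_J(0,x)\bigr).
\]
We remove the terms in the expansion of $\Phi$ in increasing order of exponent, by adding terms $\psi y^s\E(\phi,\xi)$ and using \eqref{indicial}. For $s\ne n$, the operator in \eqref{indicial} is invertible on $y^s$ times polynomials in $\log y$, and it preserves their degree. For $s=n$ it is surjective, raising the degree of the solution by one, and we choose the solution without constant term. The coefficients are supported in $\overline\A$. They and their derivatives are uniformly bounded, and they converge as $\e\to0$.

Sum these terms by Borel's method: replace $\psi(y)$ in the $k$th term by $\psi(y/y_k)$, where $y_k\le1$ tends to zero rapidly and is independent of $(\e,V)$. We obtain a family $U_\e(V)$, equal to $\hat u_\e$ outside $[0,1]\times\overline\A$, with $U_0(0)=0$. The function
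\[
f^0_\e(V)=-y^{-n-1}\Phi\bigl(U_\e(V)\bigr)
\]
has vanishing expansion and is supported in $\overline\Omega$. In each $X^t$ it is smooth in $V$ and uniformly bounded, and it converges to $f_0^0(V)$ uniformly in $V$.

The family $U_\e(V)$ has the properties listed in (b) and (c). For (c), note that $C^\ell$ regularity means that all terms of exponent at most $\ell$ are integer powers without logarithms, and that the induction can create a new logarithm only from an error of exponent $n$.

\emph{Step 2: the flux through the ideal boundary.} Let $\dot U$ be the derivative of $U_0$ at $0$ in the direction $V$. It is smooth up to $y=0$ and has leading term $y^n\E(\phi,\xi)$, where $(\phi,\xi)=\zeta(V_H,-V_J)$. In the notation of \eqref{lin}, at $y=0$ we have
\[
A=0,\qquad\pa_yA_{00}=-\phi,\qquad y^{-1}\Tr A=(1-n)\phi,\qquad B_{0a}=\xi_a.
\]
Pair $\cL\dot U$ with $V'\in\K$ and integrate by parts. The interior terms vanish, because $\nabla^2V_H'=y^{-1}(\pa_yV_H')I$, $V_J'$ is conformal Killing, and $\Tr B=0$. This leaves
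\[
q(\cL\dot U)(V')=\int_{y=0}\zeta\,\bigl(nV_HV_H'+V_J\cdot V_J'\bigr)\,dx=:(\mathsf MV)(V').
\]
No nonzero element of $\K$ vanishes on an open subset of $\{y=0\}$, as one sees from the explicit form of conformal Killing fields. So this form is positive definite, and $\mathsf M\colon\K\to\K^*$ is invertible.

\emph{Step 3: the exact solution.} Apply Lemma \ref{lem:fix} with $\varrho=y$, $\nu=n+1$, $P=\mathsf jU_\e(V)$, and $W$ from Lemma \ref{lem:S}. The bounds on $P$ hold for any $\eta$ smaller than the least positive exponent. For $|V|\le r$ we have $\delta\le Cr+o(1)$ as $\e\to0$. So for small $r$ and $\e$ we obtain a solution $f$, continuous in $V$. It satisfies
\[
y^{-n-1}\Phi(U_\e(V)+Sf)=-f^0+\cL Sf+T(f)=\cL Sf-f,
\]
and the right side vanishes if $q(f)=0$. By Step 2,
\[
q(f)=q(f^0)-q(T(f))=-\mathsf MV+O(r^2)+o(1).
\]
For small $r$, and then small $\e$, the map $V\mapsto V+\mathsf M^{-1}q(f)$ therefore sends the ball $|V|\le r$ into itself. Brouwer's theorem gives $V_\e$ with $q(f)=0$. Letting $r$ tend to zero slowly with $\e$, we may assume that $V_\e\to0$.

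Set $\tilde u_\e=U_\e(V_\e)+Sf$. The last term is smooth and vanishes to infinite order on $\pa\Omega$, so (b) and (c) persist. Since $f\to0$ in $X^{t_0}$ and $f$ is bounded in every $X^t$, interpolation gives (a). If $m\equiv0$, then $J\equiv0$, and we run the whole argument with the components $h$, $H$ and $V_H$ alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts \textup{(i)--(iv)}]
At each of $p_1,p_2$, apply Proposition \ref{prop:correct} to the basic splicing, and replace $u(z)$ by $\tilde u_\e(z/\e)$ in $|z|\le4\e$. The new data solve the constraints, are unchanged outside $B_{4\e}$, and equal $(\breve g,\kappa\breve g)$ in $B_\e$. Remove the closure of $B_{\e/4}$, and identify the two half-annuli $\e/4<|z|<\e$ by the inversion $z\mapsto\e^2z/(4|z|^2)$. This is an isometry of $\breve g$ that is smooth up to $y=0$, so we obtain an AH data set satisfying (i) and (ii). Part (iii) follows from (a) and the fact that $u_\e$ is null. Part (iv) follows from (b) and (c), since terms $y^s\E(\phi,\xi)$ with $s>0$ do not affect \eqref{shear}.
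\end{proof}

\section{Removing the Logarithmic Terms}\label{sec:logs}

To prove (v), it suffices by Proposition \ref{prop:correct}(c) to replace the basic splicing by a smooth one with $\Phi(\hat u_\e)=O(y^{n+1})$, retaining the other relevant properties. Because \eqref{indicial} degenerates at $s=n$, this requires us to solve a differential equation on the boundary.

\subsection{An Equation on the Ideal Boundary}
Let $\cO$ be a smooth, translation invariant, nonlinear differential operator on $\R^{n-1}$, with values in $\R^r$ and $\cO(0)=0$. Write $\cO^{(1)}$ and $\cO^{(2)}$ for its linear and quadratic parts.

\begin{lemma}\label{lem:bdy}
Assume the following.
\begin{enumerate}
\item[(a)] There are weights $e_k$ such that replacing each component $w_k(x)$ of $w$ by $\lambda^{e_k}w_k(\lambda x)$ replaces $\cO(w)(x)$ by $\lambda^n\cO(w)(\lambda x)$.
\item[(b)] The restriction of $\cO^{(1)}$ to a certain set of components is a direct sum $\cP$ of operators from Lemma \ref{lem:bog}, and these components occur in $\cO$ with no more derivatives than in $\cP$.
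\item[(c)] For some set of functions $v\in C_c^\infty\cap\ker\cO^{(1)}$, the vectors $\int\cO^{(2)}(v)\,dx$ generate $\R^r$ as a convex cone.
\end{enumerate}
Let $\hat w_\e=O(\e)$ in $C^\infty$, with $\cO(\hat w_\e)$ supported in $\overline\A$. Then for small $\e$ there is a solution $w_\e$ of $\cO(w_\e)=0$ that equals $\hat w_\e$ outside $\A$, is bounded in $C^\infty$, and tends to $0$ in $C^\infty$. Only the components used in \textup{(b)} and \textup{(c)} are changed.
\end{lemma}

\begin{proof}
Let $\K'=\ker\cP^*$, and define $q(f)\in(\K')^*$ by integration as before. Take $v$ as in (c) and $x_0\in\A$. By (a), we can translate, rescale and normalize $v$ to obtain elements $v'$ of $\ker\cO^{(1)}$, supported arbitrarily near $x_0$, for which $q(\cO^{(2)}(v'))$ approximates the functional
\[
V\mapsto V(x_0)\cdot\int\cO^{(2)}(v)\,dx.
\]
By (c), no nonzero $V\in\K'$ makes all these functionals nonpositive. So finitely many of them contain $0$ in the interior of their convex hull. This property survives small perturbations, and in particular we may take the points distinct. Hence there are $v_1,\dots,v_N\in\ker\cO^{(1)}$, with disjoint supports in $\A$, such that the vectors $c_k=q(\cO^{(2)}(v_k))$ have the same property.

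On a small closed ball about $0$ in $(\K')^*$, choose positive affine functions $t_k(c)$ with $\sum t_k(c)c_k=c$. Put $v(c)=\sum\sqrt{t_k(c)}\,v_k$, so that $q(\cO^{(2)}(v(c)))=c$. Let $\lambda=\e^{1/3}$ and $w^0=\hat w_\e+\lambda v(c)$. Then
\[
f^0:=-\cO(w^0)=-\lambda^2\cO^{(2)}(v(c))+O(\lambda^3)
\]
is smooth and supported in $\overline\A$.

Let $S$ be the right inverse of $\cP$ from Lemma \ref{lem:bog}, with $G=\A$. By (b), the derivatives of $Sf$ that occur in $\cO(w^0+Sf)$ define a tame operator $W$. Lemma \ref{lem:fix}, with $\varrho=1$ and $P$ the jet of $w^0$, gives $f=O(\lambda^2)$ in $X^{t_0}$ such that
\[
\cO(w^0+Sf)=\cP Sf-f,\qquad q(f)=-\lambda^2c+O(\lambda^3).
\]
Brouwer's theorem, applied to $c\mapsto c+\lambda^{-2}q(f)$, gives $c$ with $q(f)=0$. Set $w_\e=w^0+Sf$. Convergence in $C^\infty$ follows by interpolation.
\end{proof}

To verify (c), we will use the fact that a constant coefficient linear system with more unknowns than equations has nonzero solutions in $C_c^\infty$. Indeed, its symbol has a nonzero polynomial null vector, which can be applied as a differential operator to a bump function.

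\subsection{Dimensions $n\ge4$}
Consider smooth pairs $u=\sum y^ku_k$ with $h_{0a}\equiv0$ and $m_0=0$. Call
\[
w=\bigl(h_0,\cS,h_2^\circ,\dots,h_{n-1}^\circ;\ m_1^\circ,\dots,m_{n-1}^\circ;\ \tau_1,\dots,\tau_n\bigr)
\]
the \emph{free data}. By \eqref{shear} and \eqref{indicial}, the condition $\Phi(u)=O(y^n)$ determines $u_0,\dots,u_{n-1}$ uniquely as differential expressions in $w$. By \eqref{explicit}, the coefficient of $y^n$ in $\Phi(u)$ depends on $u_n$ only through $\tau_n$. This coefficient therefore defines an operator $\cO(w)$ with values in $\R^{n+1}$. We check the hypotheses of Lemma \ref{lem:bdy}.

Give weight $k$ to a coefficient of $y^k$, and weight one to $\cS$ and to $\pa_x$. Since $\Phi(u)=F(\mathsf ju)$, the operator $\cO$ is a sum of monomials of weight $n$, with coefficients smooth in $h_0$. This gives (a). It also shows that $h^\circ_{n-2}$ and $m^\circ_{n-2}$ occur with at most two derivatives, and $m^\circ_{n-1}$ with at most one. Linearizing \eqref{explicit} in these three components, we find $\omega_{n-1}=\dv m^\circ_{n-2}$ and
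\[
\cO^{(1)}=\bigl(\dv\dv h^\circ_{n-2},\ \dv\dv m^\circ_{n-2},\ \dv m^\circ_{n-1}\bigr),
\]
where the entries correspond to $H$, $J_0$ and $J^T$. Since $n-1\ge3$, this gives (b).

For (c), let $v=(h,m)$ be a polynomial in $y$ of degree less than $n$, with $m_0=0$ and no linear term. Suppose its coefficients are tangential, trace-free, divergence-free and compactly supported. Then $\Phi'(0)v=0$ by \eqref{explicit}, so the free data of $v$ lie in $\ker\cO^{(1)}$. The polynomial determined by the free data of $\lambda v$ has the form $\lambda v+\lambda^2v'+O(\lambda^3)$, where $v'$ has degree less than $n$ and compact support in $x$. The coefficient of $y^n$ in $\Phi'(0)v'$ is a divergence in $x$. Hence $\int\cO^{(2)}(v)\,dx$ is the coefficient of $y^n$ in the integral of the quadratic part of $\Phi(v)$. By \eqref{explicit}, that integral is
\[
-\int\Bigl(\tfrac14y^2|\pa_xh|^2+\tfrac14|y\pa_yh|^2+|m|^2,\ \ \tfrac12\langle y\pa_yh,m\rangle,\ \ \tfrac12\langle y\pa_ih,m\rangle\Bigr)\,dx.
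\]
Here we used $\det\gamma=1$ and the standard fact that the quadratic part of $\int R(e^h)\,dx$ is $-\frac14\int|\pa_xh|^2\,dx$ for trace-free, divergence-free $h$.

Fix a nonzero trace-free, divergence-free symmetric tensor $\sigma\in C_c^\infty(\R^{n-1})$, which exists because $n-1\ge3$. Three choices of $v$ give the following values of $\int\cO^{(2)}(v)\,dx$:
\begin{align*}
h&=(1+ty^{n-2})\sigma,& m&=0:&&\bigl(-\tfrac t2\|\pa_x\sigma\|^2+O(t^2),\ 0,\ 0\bigr),\\
h&=y^{n-2}\sigma,& m&=\pm y^2\sigma:&&\bigl(*,\ \mp\tfrac{n-2}2\|\sigma\|^2,\ 0\bigr),\\
h&=\sigma,& m&=\pm y^{n-1}\pa_j\sigma:&&\bigl(*,\ 0,\ \mp\tfrac12\textstyle\int\langle\pa_i\sigma,\pa_j\sigma\rangle\bigr).
\end{align*}
The first entry in the first line takes both signs for small $t$, and the matrix $\int\langle\pa_i\sigma,\pa_j\sigma\rangle$ is positive definite. So (c) holds.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(v)} for $n\ge4$]
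Let $\hat w_\e$ be the free data of the basic splicing. They are $O(\e)$ in $C^\infty$, and $\cO(\hat w_\e)$ vanishes outside $\overline\A$. Lemma \ref{lem:bdy} gives $w_\e$ with $\cO(w_\e)=0$, without changing $\cS$ or the $\tau_k$. Outside $\A$, the coefficients $u_0,\dots,u_{n-1}$ determined by $w_\e$ agree with those of the basic splicing. We can therefore impose them by adding $\psi(y)$ times a polynomial in $y$ with coefficients supported in $\overline\A$.

The result is a smooth splicing with $\Phi=O(y^{n+1})$, having the same $\tau$ and the same shear as the basic one. For umbilic data we use only $h$, $H$ and the first of the three choices above, so that $m$ remains zero. Now proceed as in Section \ref{sec:correct}.
\end{proof}

\subsection{Dimension Three}
Let $n=3$, and let $u$ be smooth, with $h_{0a}\equiv0$ and $u=0$ at $y=0$. Write
\[
\Gamma=\Gamma_0+y\Gamma_1+\cdots,\qquad m^T=y\mu_1+y^2\mu_2+\cdots,\qquad\tau=\textstyle\sum y^k\tau_k,
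\]
so that $h=2y\Gamma_0+y^2\Gamma_1+O(y^3)$. Let $N$ be the trace-free part of $\Gamma_1$. The next lemma is a version of the boundary analysis of \cite{AC}, for arbitrary $\kappa$ and arbitrary mean curvature.

\begin{lemma}\label{lem:three}
\textup{(a)} The pair $u$ is shear-free with $\Phi(u)=O(y^3)$ if and only if $m_{00}=y^2\alpha+O(y^3)$ and $\omega=y^2\omega_2+O(y^3)$, where
\begin{equation}\label{jet}
\begin{gathered}
\Gamma_0=-\kappa\mu_1,\qquad\omega_2=\dv\mu_1-d\tau_1,\qquad\alpha=\kappa|\mu_1|^2-\tau_2,\\
2\Tr\Gamma_1=(\kappa^2-1)\tau_1^2+(\kappa^2+1)|\mu_1|^2-4\kappa\tau_2.
\end{gathered}
\end{equation}
In this case $D:=\mu_2-\kappa\mu_1^2+\alpha I$ is symmetric and trace-free, and the coefficients of $y^3$ in $\Phi(u)$ satisfy
\begin{gather}
J^T_3=\dv D,\qquad H_3+2\kappa J_{0,3}=2(\kappa^2-1)\langle\mu_1,D\rangle,\label{obs1}\\
J_{0,3}=-2\tau_3+\dv\omega_2-\langle\Gamma_1,\mu_1\rangle+\kappa\langle\mu_1,\mu_2\rangle-\kappa\tau_1\alpha.\label{obs2}
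\end{gather}
\textup{(b)} A solution of $\Phi(u)=0$ is Weyl-regular if and only if it is shear-free and $D=0$. For a shear-free solution, $D(x)=0$ if and only if $y^{-2}|\cC|_g\to0$ at $(0,x)$.
\end{lemma}

\begin{proof}
At order $y$, the equations \eqref{explicit} say that $m_{0a}=O(y^2)$ and that $\Gamma_0+\kappa\mu_1$ is trace-free. This tensor is then the shear. If it vanishes, the equations at order $y^2$ are the remaining three in \eqref{jet}. Since $\Gamma_0$ commutes with $\mu_1$, the endomorphism $m^T$ agrees with its frame matrix to order $y^2$, so $D$ is symmetric. It is trace-free because $\tau_2=\Tr\mu_2+\alpha$.

At order $y^3$ we obtain \eqref{obs2} and
\begin{align*}
J^T_3&=\dv\mu_2-d\tau_2-\kappa\bigl(\tau_1\omega_2+\mu_1d\tau_1-\tfrac12d|\mu_1|^2\bigr),\\
H_3&=-2\kappa\dv\omega_2+2\kappa\tau_1\Tr\Gamma_1+2\kappa\langle\Gamma_1,\mu_1\rangle+4\kappa\tau_3+2\tau_1\tau_2-2\langle\mu_1,\mu_2\rangle.
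\end{align*}
The Cayley--Hamilton identity $\mu_1^2=\tau_1\mu_1-\frac12(\tau_1^2-|\mu_1|^2)I$ gives
\[
\dv\mu_1^2=\tau_1\omega_2+\mu_1d\tau_1+\tfrac12d|\mu_1|^2,\qquad\Tr\mu_1^3=\tfrac32\tau_1|\mu_1|^2-\tfrac12\tau_1^3.
\]
Substituting these and \eqref{jet} yields \eqref{obs1}.

For (b), write $K=\kappa g+y^{-1}k$ and $Z=\bar\nabla^2y+\kappa k$. With traces and products taken using $\bar g$, the conformal transformation laws give
\begin{align*}
\cE&=\Ric(\bar g)+y^{-1}\bigl(Z+(\Tr Z)\bar g\bigr)+(\Tr k)k-k^2,\\
y\,\cC_{abc}&=\bar\nabla_ak_{bc}-\bar\nabla_bk_{ac}-y^{-1}(\bar g_{ac}k_{0b}-\bar g_{bc}k_{0a}).
\end{align*}
Weyl-regularity means that both expressions are $O(y)$. The first is bounded exactly when the shear vanishes. In that case, at $y=0$, the $00$, $0i$ and tangential blocks are
\begin{align*}
\Ric(\bar g):&\quad-\Tr\Gamma_1-|\Gamma_0|^2,\quad-\kappa\omega_2,\quad-\Gamma_1-(\Tr\Gamma_0)\Gamma_0,\\
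y^{-1}Z:&\quad\kappa\alpha,\quad\kappa\omega_2,\quad\Gamma_1+\kappa\mu_2.
\end{align*}
By \eqref{jet} and the Cayley--Hamilton identity, $\cE=\kappa D$ at $y=0$.

Also $\bar\nabla_0k_{ij}=(\mu_2)_{ij}$ and $\bar\nabla_ik_{0j}=\kappa(\mu_1^2)_{ij}$ there. It follows that $y\cC_{0ij}=D_{ij}$ and $y\cC_{0i0}=y\cC_{ij0}=0$ at $y=0$. In two tangential dimensions, $y\cC_{ijl}$ is determined by its trace, which is $\dv\mu_1-d\tau_1-\omega_2=0$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(v)} for $n=3$]
By Lemma \ref{lem:three}, any choice of $(\mu_1,N,\tau_2)$ determines unique coefficients $u_1,u_2,\tau_3$ with vanishing shear, $D=0$ and $\Phi=O(y^4)$. Take the values of $(\mu_1,N,\tau_2)$ belonging to $u_\e$, multiplied by $\chi(|x|)$. The resulting coefficients agree with those of $\chi u_\e$ outside $\A$, so we can impose them by adding $\psi(y)$ times a polynomial in $y$ supported over $\overline\A$. This gives a smooth splicing with $\Phi=O(y^4)$. Proposition \ref{prop:correct} changes it only by $O(y^3)$, so the corrected data are Weyl-regular. If $m\equiv0$ originally, this remains true.

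For CMC data that are not umbilic, we must also keep $\tau_3=0$. When $\tau_1=\tau_2=0$ and $D=0$, the matrix $\mu_2$ is a multiple of $I$. By \eqref{obs2}, the condition becomes
\[
\cO(\mu_1,N):=\dv\dv\mu_1-\langle N,\mu_1\rangle=0.
\]
Hypotheses (a) and (b) of Lemma \ref{lem:bdy} hold, with weights $1$ and $2$. For (c), take a nonzero trace-free $\sigma\in C_c^\infty$ with $\dv\dv\sigma=0$. Then $v=(\sigma,\pm\sigma)$ gives $\int\cO^{(2)}(v)=\mp\|\sigma\|^2$. So we may first adjust the cut-off pair $(\mu_1,N)$ within $\A$ to satisfy this equation. The splicing then has $\tau\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For smooth shear-free data, \eqref{obs1} gives $\dv D=0$. Thus $D_{11}-iD_{12}$ is holomorphic in each of our charts. By Lemma \ref{lem:three}(b), its zero set does not depend on the chart. So if $D$ vanishes on an open subset of a boundary component, it vanishes on the whole component.

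On $\R\times T^2$, let
\[
g=dr^2+w^{4/3}(dx_1^2+dx_2^2),\qquad K=\kappa g+w^{4/3}\operatorname{sech}^2r\,(dx_1^2-dx_2^2),
\]
where $w=w(r)$. The mean curvature is $3\kappa$, and \eqref{mom} holds. Equation \eqref{ham} reads
\[
w''=\bigl(\tfrac94-\tfrac34\operatorname{sech}^4r\bigr)w.
\]
The even solution with $w(0)=1$ is positive and unbounded. In the variable $y=e^{-|r|}$, the coefficient is analytic and equal to $\frac94+O(y^4)$. Frobenius' method therefore shows that $y^{3/2}w$ is smooth and equals $c+O(y^3)$, with $c>0$. These data are smooth and shear-free. Since $\mu_1=0$ and $\mu_2\neq0$, the tensor $D$ vanishes nowhere.

Take the disjoint union with hyperbolic space $(\breve g,\kappa\breve g)$, for which $D=0$. Place $p_1$ on a torus and $p_2$ on the sphere. A smooth shear-free localized gluing would have a boundary component on which $D$ vanishes on an open set but not identically. This is impossible.
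\end{proof}

\section{Conclusions}\label{sec:concl}

The construction is local. It replaces a small half-ball at any ideal boundary point by a piece of hyperbolic space, within each of the regularity classes in Theorem \ref{thm:main}. It can therefore be carried out at any finite number of points at once. In particular, finitely many Weyl-regular data sets with spherical boundaries can be combined into one Weyl-regular data set with spherical boundary, which contains each of them unchanged outside small half-balls.

One case of the smoothness question is not settled here. For smooth three-dimensional data that are not Weyl-regular, our glued data are polyhomogeneous and of class $C^2$. Theorem \ref{thm:sharp} shows that smoothness and the shear-free condition cannot in general both be kept. We do not know whether smoothness alone can always be kept when shear is allowed in the neck. We have also not addressed the questions in \cite{ILS} concerning matter fields and the Bondi mass.

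\end{document}
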